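# Critical spin and maximal efficiency of thin accretion disks in a Kerr-like spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electromagnetic tests of the no-hair theorem often model a black-hole candidate as a thin disk in the Kerr-like metric of Johannsen and Psaltis. Such a disk ends where circular orbits lose either radial or vertical stability, and the division between these cases has been mapped numerically. In this paper, I treat the problem analytically for all spins $|a|\le M$. I prove that the edge is radial for every negative deviation parameter $\epsilon_3$, and that for each $0<\epsilon_3<32$ a single critical spin separates radial from vertical edges. An explicit example shows that a prograde innermost stable circular orbit can survive the splitting of the Killing horizon, contrary to an earlier classification. I also prove that, for every $\epsilon_3$, the radiative efficiency is less than $1-1/\sqrt6\approx59.2\%$. This bound is sharp. It is approached at $a=M$ as $\epsilon_3\to0^+$, although the extremal Kerr value is only $42.3\%$.

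## I. INTRODUCTION

The no-hair theorem implies that an isolated, uncharged black hole in general relativity has the Kerr geometry [1]. One way to test this prediction is to deform the Kerr metric and compare the resulting accretion-disk emission with observations. A widely used deformation is that of Johannsen and Psaltis [2], usually with one free parameter $\epsilon_3$.

The emission depends strongly on the inner edge of the disk. Around a Kerr black hole, the edge is the innermost stable circular orbit (ISCO), where radial stability is lost [3]. In other spacetimes, vertical stability can be lost first [4,5].

Both cases occur in the metric of Ref. [2]. Chen and Jing [6] tabulated transition values of $\epsilon_3$ for several spins, and Li and Bambi [7] reported a critical spin that depends on $\epsilon_3$. Efficiencies were computed numerically in Refs. [6,8]. Johannsen [9] gave expressions for the energy and angular momentum and mapped both kinds of edge. He concluded that no prograde ISCO exists once $\epsilon_3$ reaches the value $\epsilon_3^{\rm bound}(a)$ at which the Killing horizon splits. Ono, Suzuki, and Asada [10] derived a general vertical stability criterion and applied it numerically at $\epsilon_3=2$. A recent imaging study considers only retrograde disks when the horizon is split [11].

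In this paper, I obtain two results that hold over the whole range $|a|\le M$.

1. For $\epsilon_3<0$, the edge is always radial. For each $0<\epsilon_3<32$, there is a critical spin $0<a_*<M$ such that the edge is radial for $a<a_*$ and vertical for $a>a_*$. This proves the picture reported numerically in Ref. [7]. The critical spin is not the spin at which the horizon splits.
2. For every real $\epsilon_3$, the efficiency is less than $1-1/\sqrt6$, and no smaller constant has this property. To my knowledge, this bound is new.

In Sec. II, I introduce variables in which the orbits take a simple algebraic form. I classify the edges in Sec. III, bound the efficiency in Sec. IV, and discuss the results in Sec. V. The longer estimates are proved in the Appendix. I use geometric units, set $M=1$, and write $\epsilon\equiv\epsilon_3$.

## II. METRIC PROPERTIES

With $\chi\equiv dt-a\sin^2\theta\,d\phi$, the metric of Ref. [2] is

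$$
\begin{aligned}
ds^2={}&-H\Big(1-\frac{2r}{\Sigma}\Big)\chi^2-2aH\sin^2\theta\,\chi\,d\phi+\Sigma\sin^2\theta\,d\phi^2\\
&+\frac{\Sigma H\,dr^2}{\Delta+a^2h\sin^2\theta}+\Sigma\,d\theta^2,
\end{aligned}\tag{1}
$$

where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2-2r+a^2$, $h=\epsilon r/\Sigma^2$, and $H=1+h$.

The Killing horizon splits when $\Delta+a^2h$ has a double root $r_e$ in the equatorial plane [9,12]. This happens at

$$
r_e=\frac{4+\sqrt{16-15a^2}}{5},\qquad 
\epsilon=\epsilon_3^{\rm bound}(a)=\frac{2r_e^3(r_e-1)}{8-5r_e}.\tag{2}
$$

For any $\epsilon>0$, I let $r_e\in(1,8/5)$ denote the solution of the second equation, regardless of the actual spin.

I use the time coordinate $T=t-a\phi$, which corresponds to the familiar use of $L_z-aE$ in the Kerr problem [13]. Let $w=d\phi/dT=\Omega/(1-a\Omega)$, where $\Omega=d\phi/dt$. With $c=\cos^2\theta$, the vector $\partial_T+w\partial_\phi$ has squared norm $-N$, where

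$$
N=H\Big(1-\frac{2r}{\Sigma}\Big)(1+awc)^2+2aHw(1-c)(1+awc)-\Sigma(1-c)w^2.\tag{3}
$$

From here on, all quantities are evaluated in the equatorial plane. Define $u=1/r$, $\alpha=au$, and $v=rw$, so that $h=\epsilon u^3$ and $N=H(1-2u+2\alpha v)-v^2$. A circular geodesic obeys $\partial_rN=0$ at fixed $w$, i.e.,

$$
v^2+3\alpha hv=v_0^2\equiv u+h\left(4u-\tfrac32\right).\tag{4}
$$

I take the larger root, so that $a<0$ describes a retrograde disk. For $\epsilon>0$, $v_0^2$ is positive at all radii exactly when $\epsilon<32$, the minimum of $2r^3/(3r-8)$ on $r>8/3$. For larger $\epsilon$, the force on a static particle is repulsive in a range of radii.

I label an orbit by the three numbers

$$
k=\frac hH,\qquad x=\frac{\alpha H}{v},\qquad \lambda=\frac{N}{v^2}.\tag{5}
$$

It is timelike when $\lambda>0$, and $0<k<1$ when $\epsilon>0$. I use the abbreviations

$$
\begin{gathered}
s=1-x,\qquad \nu=1+\lambda,\qquad z=1+3k,\qquad \sigma=2+3kx,\\
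\rho=2+3k\nu,\qquad Q=z\nu+2s,\qquad P=\lambda+s^2 .
\end{gathered}\tag{6}
$$

Equation (4) reads $v^2=uH-\frac32h(1-2u+2\alpha v)$, while $H(1-2u+2\alpha v)=\nu v^2$ by definition. These relations give $2uH/v^2=\rho$ and $H/v^2=Q$. Hence

$$
r=\frac{2Q}{\rho},\qquad a^2=\frac{2r(1-k)x^2}{\rho}.\tag{7}
$$

For $v>0$, the specific energy and axial angular momentum are

$$
E=\frac{\lambda+s}{\sqrt{(1-k)Q\lambda}},\qquad L_z=aE+\frac{rs}{\sqrt\lambda}.\tag{8}
$$

These expressions need none of the sign prescriptions of Ref. [9]. The condition $|a|\le1$ becomes $C\ge0$, where

$$
\begin{aligned}
C&\equiv\tfrac14(1-a^2)\rho^2=\tfrac14\rho^2-(1-k)x^2Q\\
&=3s^2-2s^3-x^2\lambda+k\left[\nu(3-2x^2)+2x^2s\right]+k^2\nu\left(\tfrac94\nu+3x^2\right).
\end{aligned}\tag{9}
$$

Now fix $\epsilon>0$ and a radius at which $v_0^2>0$. The quantities

$$
n\equiv\frac{H}{v_0^2}=\frac1{uz-3k/2},\qquad \mu\equiv2un=\frac{2+3kn}{z}\tag{10}
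$$

do not depend on the spin. Equation (4) gives $v^2(1+3kx)=v_0^2$, so $1+3kx>0$ and

$$
\begin{gathered}
\lambda=n-1-\mu s,\qquad Q=n(1+3kx),\qquad \rho=\mu(1+3kx),\\
a=rx\sqrt{\frac{1-k}{n(1+3kx)}} .
\end{gathered}\tag{11}
$$

At fixed radius, therefore, $x$ increases with $a$, and $\lambda$ is an increasing linear function of $x$. Moreover, $n>1$ exactly when $r>2z/(2+3k)$, which is equivalent to $r>r_e$.

## III. INNER ACCRETION DISK EDGES

I first derive the epicyclic frequencies. A radial displacement at fixed $E$ and $L_z$ changes the $(T,\phi)$ components of the 4-velocity by $\delta U^i=-g^{ij}\partial_rg_{jl}U^l\delta r$. The linearized geodesic equations are then

$$
g_{rr}\frac{d^2\delta r}{dT^2}=-\left(\frac12\partial_r^2N+\frac{Nf^2}{D}\right)\delta r,\qquad 
r^2\frac{d^2\delta\theta}{dT^2}=-\partial_cN\,\delta\theta .\tag{12}
$$

Here $f=2rw-a\partial_rH=\sigma v$, $D=r^2v^2P$ is minus the determinant of the $(T,\phi)$ block, and $g_{rr}=H^2/(v^2P)$. Equations (3)–(7) give

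$$
\begin{aligned}
\tfrac12r^2\partial_r^2N&=-2u+6h-20uh+12\alpha hv-v^2=-v^2G,\\
\partial_cN&=v^2(1-\alpha^2)+2H\alpha(u\alpha-2uv+\alpha v^2)-2\alpha^2h(1-2u+2\alpha v)=HZ/Q^2,
\end{aligned}
$$

with $G$ and $Z$ as defined below. The frequencies are

$$
\Omega_r^2=(1-k)\frac{R}{Q}\,\Omega^2,\qquad \Omega_\theta^2=\frac ZQ\,\Omega^2,\tag{13}
$$

where

$$
\begin{aligned}
R&=\sigma^2\lambda-GP,\qquad Z=\lambda Z_1+Z_0,\\
G&=5-(1-3k)\rho=J-3k(1-3k)\lambda,\qquad J=3(1+k+3k^2),\\
Z_1&=1+3k(1-2x)+k(1-k)x^2,\\
Z_0&=3(1+k)(1-2x)+(3-k^2)x^2=3(1+k)s^2-k(3+k)x^2 .
\end{aligned}\tag{14}
$$

At $k=0$, $R=\lambda-3s^2$ and $Z=\lambda+3s^2$, which reproduce the Kerr frequencies. At fixed radius, both $R$ and $Z$ are cubic in $x$. For $0<k<1$, $Z_1$ and $Z_0$ are positive when $x\le1/2$.

Let a dot denote the inward derivative $-r\,d/dr$ at fixed $a$ and $\epsilon$. Differentiating $\partial_rN=0$ gives $\dot w/w=\gamma\equiv G/\sigma$, and so

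$$
\dot k=3k(1-k),\qquad \dot x=x(2+3k-\gamma),\qquad \dot\lambda=2\lambda-2(\lambda+s)\gamma .\tag{15}
$$

I call an orbit *stable* if it is timelike and both epicyclic frequencies are real and nonzero. The *disk* is the maximal interval $r>r_{\rm in}$ of stable orbits. Its edge is *radial* if $R=0$ and $Z>0$ at $r_{\rm in}$. It is *vertical* if $Z=0$ there.

### Positive deviations

For $0<\epsilon<32$ and $|a|\le1$, the Appendix establishes five properties of orbits with $r\ge r_e$.

**(a)** If $x\ge1$ and $Z\ge0$, then $n>2$.

**(b)** If $\lambda>0$, $R=0$, and either $x\le1$ or $n\ge2$, then $\partial R/\partial a>0$ at fixed $r$.

**(c)** If $R=0$ at the edge, then either $x<1$ for all $r\ge r_{\rm in}$, or else $r_{\rm in}>3$, $a^2<1/2$, and $x<7/6$ for all $r\ge r_{\rm in}$.

**(d)** If $0<x\le1$, $\lambda\ge0$, $k<2/9$, and $C\le k$, then $R>0$. When $a=1$, the last two hypotheses follow from the first.

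**(e)** Suppose that $\lambda>0$, $R\ge0$, $Z=0$, and either $x\le1$, or $x<7/6$ and $r>3$. Then there is a direction in the $(r,a)$ plane along which $a$ increases, $Z$ decreases, and $R$ increases if $R=0$, all with nonzero derivative.

At $r=r_e$ we have $n=1$ and $\lambda=\mu(x-1)$. Thus $\lambda<0$ for $x<1$, while $Z<0$ for $x\ge1$ by (a). It follows that $r_{\rm in}>r_e>1$. If $\lambda=0$, then $R=-Js^2$, so $R\ge0$ would force $s=0$ and $r=r_e$. The edge is therefore timelike, and it is either radial or vertical.

Suppose now that the edge is radial at spin $a_2$ and lies at $r_2$. I show that it is radial at every smaller spin. Define

$$
\mathcal S=\{(r,a):\ r\ge r_2,\ -1\le a\le a_2,\ \lambda>0,\ R\ge0\},\qquad \mathcal F=\mathcal S\cap\{Z\le0\}.
$$

Since $Z>0$ at $a=a_2$ for all $r\ge r_2$, property (a) shows that at each such radius either $x<1$ for all $a\le a_2$, or $n>2$. Hence (b) applies throughout $\mathcal S$. Raising the spin toward $a_2$ keeps a point in $\mathcal S$, and the only point of $\mathcal S$ at $r=r_2$ has $a=a_2$.

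The set $\mathcal F$ is bounded because $x\to0$ uniformly at large $r$. It is closed because $\lambda=0$ and $R\ge0$ are incompatible for $r>r_e$. If it is nonempty, choose a point of $\mathcal F$ with the largest spin. This point has $a<a_2$ and hence $r>r_2$. It also has $Z=0$, since otherwise the spin could be raised within $\mathcal F$.

Because $x$ increases with $a$, property (c) at spin $a_2$ supplies the hypothesis of (e) at this point. The direction in (e) leads to points of $\mathcal F$ with a larger spin, which is a contradiction. Thus $\mathcal F$ is empty.

For $a<a_2$, the orbit at $r_2$ is not in $\mathcal S$, so $r_{\rm in}(a)>r_2$. The edge then belongs to $\mathcal S$ and has $Z>0$. It is radial, as claimed.

Let $a_*(\epsilon)$ be the supremum of the spins with a radial edge. Since $n/r^2$ is bounded on $r\ge r_e$, Eq. (11) gives $x\le1/2$ there for all negative and all sufficiently small positive spins. Hence $a_*>0$. If $a_*=1$, property (c) and a limit of radial edges would give an orbit with $a=1$, $0<x\le1$, $\lambda\ge0$, and $R=0$. This contradicts (d). I conclude:

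> **For each $0<\epsilon<32$ there is a unique $a_*\in(0,1)$ such that the edge is radial for $-1\le a<a_*$ and vertical for $a_*<a\le1$. For $a<a_*$, the edge radius strictly decreases with the spin.**

### Negative deviations

Let $\kappa=-k>0$ and $p=\sqrt{3\kappa(1+3\kappa)}$, so that $G=J+p^2\lambda$. On stable orbits, the Cauchy–Schwarz inequality gives

$$
\sigma^2>(J+p^2\lambda)(1+s^2/\lambda)\ge\big(\sqrt J+p|s|\big)^2 .\tag{16}
$$

In particular, $\sigma$ stays positive.

The disk, including its edge, cannot reach $x=1$. There $\sigma^2\ge G$ would give $\kappa\le1/9$ and $3\kappa\nu\le1-3\kappa$. Equation (9) would then give $C=-\lambda-\kappa\nu(1-\frac94\kappa\nu-3\kappa)<0$. Thus $s>0$.

Using $\sigma=2-3\kappa+3\kappa s$ and $\sqrt J\ge\sqrt3(1-\kappa/2)$ in Eq. (16), I find

$$(p-3\kappa)s<0.27-2\kappa .$$

Hence $\kappa<1/7$. In this range $p-3\kappa>\frac12\sqrt{3\kappa}$, so $3\kappa s^2<0.3$. It follows that $Z_0>0$ and

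$$
Z_1=1+2\kappa-\kappa^2-2\kappa(2-\kappa)s-\kappa(1+\kappa)s^2\ge1-\kappa^2-\kappa(3+\kappa)s^2>0 .
$$

The bound on $\kappa$ gives $r_{\rm in}\ge2|\epsilon|^{1/3}$. Near the edge, $s$ and $\lambda$ are bounded, so $v$ and $\sigma$ stay away from zero and the root of Eq. (4) continues smoothly. As before, $\lambda=0$ would force $s=0$. The edge is therefore radial for every spin.

### Relation to the horizon

Take $\epsilon=81/4$ and $a=7/20$. At $r=3$ we have $k=3/7$, $n=42/5$, and $\mu=28/5$. The value $x=3/5$ corresponds to $a^2=27/217>(7/20)^2$, and it gives

$$
\lambda=\frac{129}{25},\qquad G=\frac{9597}{1225}>\sigma^2=\frac{9409}{1225}.
$$

Thus $R<0$ there. By (b), the orbit with $a=7/20$ is also radially unstable, so $r_{\rm in}>3$.

For $r\ge3$ we have $k\le3/7$, and then $Z_1,Z_0>0$ whenever $x\le3/5$. With $\xi=3/r\in(0,1]$, Eq. (11) turns the condition $x\le3/5$ into

$$
\frac3\xi+9\xi^2-\frac{81}{8}\xi\ \ge\ \frac{49}{144}\left(1+2.85\,\xi^3+1.575\,\xi^6\right).\tag{17}
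$$

Both sides are convex. The right side is increasing, and it is below $1.34$ at $\xi=0.9$ and below $1.85$ at $\xi=1$. The tangent to the left side at $\xi=0.8$ is $1.41-0.4125(\xi-0.8)$, which exceeds $1.36$ for $\xi\le0.9$. The tangent at $\xi=1$ takes the values $1.3875$ and $1.875$ at $\xi=0.9$ and $\xi=1$. Hence Eq. (17) holds, and the edge is radial.

It follows that $a_*(81/4)\ge7/20$. However, Eq. (2) gives $\epsilon_3^{\rm bound}<19.7$ for $a\ge1/3$. At $\epsilon=81/4$, every spin $1/3\le a\le7/20$ thus has both a split horizon and a prograde ISCO at the disk edge. This disproves the criterion of Ref. [9] within its stated range $\epsilon_3\lesssim30$. It agrees with the numerical transition value $28.9$ of Ref. [6] at $a=0.3$, where $\epsilon_3^{\rm bound}\approx25.2$.

Table I summarizes the classification.

| Deviation parameter | Spin | Inner edge |
|---|---|---|
| $\epsilon_3<0$ | $-1\le a\le1$ | Radial |
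| $0<\epsilon_3<32$ | $-1\le a<a_*$ | Radial |
| $0<\epsilon_3<32$ | $a_*<a\le1$ | Vertical |

*Table I. Instability that terminates the disk.*

## IV. RADIATIVE EFFICIENCY

As an observable, I consider the standard thin-disk efficiency $\eta=1-E(r_{\rm in})$ [14]. I show that $E>1/\sqrt6$ throughout the disk and at its edge, for $|a|\le1$ and every real $\epsilon$. The extremal Kerr edge, where $E\to1/\sqrt3$ [3], needs no further discussion.

Two remarks cover $\epsilon\ge32$. First, property (a) needs only $v_0^2>0$ at the radius considered. This holds at $r_e$ and whenever $x>0$, so the disk still lies outside $r_e$. Second, $v$ can now vanish or become negative. If $v=0$, then $r>8/3$ and $E^2=H(1-2u)>1/4$. If $v<0$, then $x<0$, and the expression for $E$ in Eq. (8) is unchanged.

Suppose first that $x\ge1$, which requires $k>0$. Property (a) gives $n>2$, and hence $\mu>2$. With $y=x-1$ and $\ell=n-1$,

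$$
\lambda=\ell+\mu y,\qquad \lambda+s=\ell+(\mu-1)y,\qquad Q=n(z+3ky).
$$

Since $\mu-1>3k\ell/z$, these relations imply $(\lambda+s)/\lambda>1/2$ and $(\lambda+s)/Q\ge\ell/(nz)>1/(2z)$. With $m\equiv(1-k)z\le4/3$, I obtain $E^2>1/(4m)\ge3/16>1/6$.

Now let $x<1$, so that $s>0$ and $E>0$, and assume that $E^2\le1/6$. This means that

$$
F\equiv6(\lambda+s)^2-(1-k)Q\lambda=(6-m)\lambda^2+(10+2k)s\lambda+6s^2-m\lambda\le0 .\tag{18}
$$

Using $k>-1/7$, $m\le4/3$, and $\frac{14}3\lambda^2+6s^2\ge10s\lambda$, I find

$$
\lambda\le2/7,\qquad s<1/12 .\tag{19}
$$

If $k\le0$, then $m\le1$, and Eq. (18) gives $6s^2<\lambda$. The terms of Eq. (9) that contain $k$ have a nonpositive sum, because $|k|(\frac94\nu+3)<1$. Thus $C\le3s^2-x^2\lambda<0$, which contradicts $|a|\le1$.

If $k>0$, Eq. (19) gives $Z_1\le1-k$, and Eq. (18) gives $6s^2\le\lambda(m-10s)$. Since $(1+k)m\le1+3k$, the condition $Z\ge0$ implies

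$$
k(3+k)x^2\le\lambda Z_1+3(1+k)s^2\le\lambda\left(\frac{3+k}{2}-5s\right)\le\frac{\lambda}{2}(3+k)x^2 .
$$

Hence $k\le\lambda/2$. Expanding Eqs. (9), (14), and (18) in powers of $k$ yields the identity

$$
\begin{aligned}
F-\tfrac32C-\tfrac12Z={}&5\lambda^2+7s\lambda+3s^3+\tfrac32s^2\lambda\\
&-k\left[12s-9s^2+3s^3+\lambda\left(\tfrac52+6s-\tfrac52s^2\right)+2\lambda^2\right]\\
&-k^2\nu\left(\tfrac{27}{8}\nu+4x^2-3\lambda\right).
\end{aligned}\tag{20}
$$

Because $k\le\lambda/2$, the right side is at least

$$
s\lambda+\lambda^2\left[\frac{15}{4}-3s-\lambda-\frac{\nu(59+3\lambda)}{32}\right],
$$

which is positive by Eq. (19). Since $C\ge0$ and $Z\ge0$, this gives $F>0$, again a contradiction. I conclude:

> **For $|a|\le1$ and every real $\epsilon_3$,**
> $$\eta<1-\frac1{\sqrt6}.\tag{21}$$

To show that the bound is sharp, let $\epsilon\to0^+$ with $a=\sqrt{1-\beta\epsilon}$ and fixed $\beta\ge0$. All prograde extremal Kerr orbits with $r>1$ are stable, so $r_{\rm in}\to1$ by continuity. At the edge, therefore, $\lambda\to0$, $s\to0$, $n\to1$, and $k/\epsilon\to1$. Property (a) gives $s>0$. Also $C=\beta k+o(k)$, and

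$$
C\simeq3s^2-\lambda+k,\qquad R\simeq\lambda-3s^2,\qquad Z\simeq\lambda+3s^2-3k,\tag{22}
$$

where each term has a relative error that tends to zero.

If $\beta>1$, a vertical edge would have $R=(1-\beta)k+o(k)<0$, which is impossible. If $\beta<1$, then $C<k$, and (d) shows that the edge is vertical. Thus

$$
a_*^2=1-\epsilon+o(\epsilon).\tag{23}
$$

For $0\le\beta<1$, setting $Z=0$ in Eq. (22) gives $s^2\simeq(2+\beta)k/6$ and $\lambda\simeq(4-\beta)k/2$. Equations (7) and (8) then yield

$$
r_{\rm in}-1\simeq\sqrt{\frac{2(2+\beta)\epsilon}{3}},\qquad 
\eta\to1-\sqrt{\frac{2+\beta}{3(4-\beta)}} .\tag{24}
$$

As $\beta\to1$, this limit tends to the extremal Kerr value $1-1/\sqrt3$. At $\beta=0$, it equals $1-1/\sqrt6$, so the constant in Eq. (21) cannot be lowered.

## V. DISCUSSION

In this paper, I classified the inner edges of thin disks in the Johannsen–Psaltis metric for all nonzero $\epsilon_3<32$ and $|a|\le M$. For positive deviations, the type of the edge changes exactly once as the spin increases. The transition curve is tangent to the horizon-splitting curve at the extremal Kerr point, by Eqs. (2) and (23), but the two curves are different. Disk models should therefore use the signs of $R$ and $Z$ in Eq. (14), rather than the topology of the horizon, to locate the edge.

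I also found the exact supremum of the efficiency. Vertical instability stops the disk before its energy can fall to $1/\sqrt6$ of the rest mass. Within the standard thin-disk model, an efficiency of $59.2\%$ or more would exclude this metric for all $\epsilon_3$ and all $|a|\le M$. Conversely, every efficiency between the Kerr maximum and the bound arises as a limit of arbitrarily small deviations at nearly extremal spin. The efficiency is thus discontinuous at the extremal Kerr point.

I have not obtained a closed form for $a_*(\epsilon_3)$, and the classification, unlike the efficiency bound, does not cover $\epsilon_3\ge32$. All results concern linearly stable circular geodesics connected to large radii. They do not include torques at the edge, photon capture, or disconnected stable regions near the origin.

## APPENDIX: PROPERTIES OF THE STABILITY FUNCTIONS

Here $0<k<1$, $y=x-1$, and $\ell=n-1$. In terms of $y$,

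$$
\begin{aligned}
Z_1&=1-2k-k^2-2k(2+k)y+k(1-k)y^2,\\
Z_0&=-k(3+k)-2k(3+k)y+(3-k^2)y^2 .
\end{aligned}
$$

Both functions are convex in $x$, and $Z_1$ decreases for $x\le3$.

### Property (a)

Let $y\ge0$ and $1\le n\le2$. Put

$$
Y=\frac{C}{1+3kx}=\tfrac14\mu^2(1+3kx)-(1-k)nx^2\ge0 .
$$

At fixed $k$ and $y$, the function $Z+(1+2y)Y$ is convex in $n$. To prove $Z<0$, it suffices to show that this function is negative at $n=1$ and $n=2$.

At $n=2$ we have $\mu=2$, and the function equals

$$
-2k^2-(4-3k+6k^2)y-(7-9k+6k^2)y^2-2(1-k)(2-k)y^3<0 .
$$

At $n=1$ we have $1<\mu<2$ and $Y=p_0+p_1y-(1-k)y^2$, where

$$
p_0=k+\frac{9k^2}{4z}\le\frac74k,\qquad p_1=\frac34k\mu^2-2(1-k)\le5k-2 .
$$

The four coefficients of $Z+(1+2y)Y$ are

$$
\begin{aligned}
y^0:&\quad p_0-k(3+k)<0,\\
y^1:&\quad \mu(1-2k-k^2)-2k(3+k)+p_1+2p_0\le2\max(0,1-2k)-2+\tfrac52k-2k^2<0,\\
y^2:&\quad -2+5k-k^2-k\mu\left(4+2k-\tfrac32\mu\right)\le-2+4k-3k^2<0,\\
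y^3:&\quad (1-k)(k\mu-2)<0 .
\end{aligned}
$$

This proves (a).

### Property (b)

At fixed radius, Eq. (11) gives $d\lambda/dx=\rho/(\sigma-1)$, with $\sigma>1$. At a zero of $R$ we have $G=\sigma^2\lambda/P>0$, and differentiation gives

$$
(\sigma-1)\frac{dR}{dx}=3k\lambda\left[(\sigma-1)^2+4\right]+15ks^2+\frac{\rho\sigma^2s^2}{P}+2(\sigma-1)Gs .
$$

This is positive for $x\le1$.

For $y\ge0$ and $n\ge2$, we have $\ell\ge1$ and $\mu\ge2$. Write $R=R_0+R_1y+R_2y^2+3k\mu y^3$, where

$$
\begin{gathered}
R_0=\ell\Gamma,\qquad R_1=\mu\Gamma+\ell B,\qquad R_2=\mu B+3k\ell-J,\\
\Gamma=1+9k+3k(1-3k)\ell,\\
B=6k(2+3k)+3k(1-3k)\mu=\frac{3k}{z}(z^2+4+\Gamma).
\end{gathered}
$$

Suppose that $k\le1/3$. Then $R_0>0$, $R_1\ge\mu(1+9k)$, and $R_2\ge21k-3$, so $R>0$ if $k\ge1/7$. If $k<1/7$, Eq. (7) with $|a|\le1\le r$ gives $\mu(1+3kx)\ge2(1-k)x^2$. Hence $(1+3kx)R_1\ge2x^2$, whereas

$$
-(1+3kx)R_2y\le3(x-1)+9k(1-7k)x^2\le\left(\tfrac34+\tfrac9{28}\right)x^2 .
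$$

Again $R>0$.

Suppose that $k>1/3$, and that $R_0\ge0$ or $R_1\ge0$. I claim that $B\ge3k(z^2+4)/(2z)$. This is immediate if $\Gamma\ge0$. If $\Gamma<0$, then $R_1\ge0$ gives $B\ge\mu|\Gamma|/\ell>3k|\Gamma|/z$, and adding the last expression for $B$ above proves the claim. Consequently,

$$\mu B\ge3kz+12k/z>3k+9k^2+2 .$$

Since $3k\ell>1$, this gives $R_2>0$. Also, $R_0\ge0$ implies $R_1>0$.

The coefficients therefore change sign at most once, from negative to positive. By Descartes' rule of signs, any positive root is simple, and $R$ increases through it. This proves (b). It also shows that

$$
R=0,\quad x\ge1,\quad n\ge2\qquad\Longrightarrow\qquad k>1/3,\quad\Gamma\le0 .\tag{A1}
$$

### Property (c)

The claim is trivial for $a\le0$, so let $a>0$. Stability implies $G<\sigma^2$, and Eq. (15) then gives $\dot x>0$ for $x\le1$. If $x<1$ at the edge, it follows that $x<1$ throughout the disk.

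Otherwise, (a) and Eq. (A1) give $k>1/3$ and $\Gamma\le0$ at the edge. For $k\le1/3$ and $x\ge1$, we have $G\le J<(2+3k)\sigma$. Thus $x$ increases inward as long as $k\le1/3$.

At $k=1/5$ we have $r^3=4\epsilon<128$, so $1<r<5.04$. By Eq. (11), $x=3$ would correspond to $a^2=\frac9{35}r(16-3r)>1$. Hence $x<3$ there.

For $1/5\le k\le1/3$, the condition $n>1$ gives $r>6/5$. Equation (7) then gives $3k\lambda\ge\frac85x^2-3$. It follows that $Z<0$ on each of the following three segments.

* **$x=3$ and $1/5\le k\le1/3$.** Here $Z_0<9$ and $-Z_1/(3k)=3k+2-1/(3k)\ge14/15$. Thus $Z<9-\frac{57}{5}\cdot\frac{14}{15}<0$.
* **$k=1/3$ and $7/6\le x\le3$.** For $x\le2$, both $Z_1=2-2x+\frac29x^2$ and $Z_0=4y^2-\frac{10}9x^2$ are negative. For $x\ge2$, we have $Z_1\le-10/9$, so $Z\le\frac{10}9x^2-8x+\frac{22}3<0$.
* **$x=7/6$ and $k\ge1/3$.** Both $Z_1=1-4k+\frac{49}{36}k(1-k)$ and $Z_0=\frac1{12}(1+k)-\frac{49}{36}k(3+k)$ are negative.

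The disk cannot meet these segments. Therefore $x<7/6$ for $k\ge1/3$ and, by monotonicity, also for $k<1/3$.

At the edge, $1\le x<7/6$ and $k>1/3$ imply $Z_0<0$. Then $Z\ge0$ requires $Z_1>0$, so $1-2k-k^2>0$ and $k<5/12$. Now $\Gamma\le0$ gives $\ell\ge(1+9k)/[3k(3k-1)]>12$. Hence $r=2z/(3k+2/n)$ lies between $3$ and $4$, and $\rho>15$. Equation (7) gives $a^2<8\cdot\frac23\cdot\frac{49}{36}/15<\frac12$.

### Property (d)

If $C\le k$, Eq. (9) gives $x^2\lambda>s^2(1+2x)\ge3xs^2$. Thus $x\lambda>3s^2$. Write

$$
R=3k(1-3k)\lambda^2+W\lambda-Js^2,\qquad W=1-18k^2+6kzx+3kx^2 .
$$

For $k<2/9$,

$$
W-\tfrac13xJ=s(1-18k^2)+kx(5-3k)+3kx^2>0 .
$$

Therefore $R>J(x\lambda/3-s^2)>0$.

If $a=1$, then $C=0$. Using $3kQ=z\rho-2(1+3kx)$, this equation becomes

$$
3k\rho^2-4(1-k)zx^2\rho+8(1-k)x^2(1+3kx)=0 .
$$

Its discriminant must be nonnegative, so $(1-k)z^2x^2\ge6k(1+3kx)$. For $0<x\le1$, this implies $(1-k)z\ge6k$, and hence $k<2/9$.

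### Property (e)

At $Z=0$,

$$\rho Z_1=(2+3k)Z_1-3kZ_0=2(1+3kx)-k(7-k)x^2 .$$

The derivative of $Z$ at fixed radius is therefore

$$
\frac{dZ}{dx}=6x-4-6k-2k^2x-\frac{k(7-k)x^2}{1+3kx}-2k\lambda\left[3-(1-k)x\right].\tag{A2}
$$

If this is negative, raising the spin at fixed radius has the required effect, by (a) and (b).

Consider first $1\le x<7/6$ and $r>3$. Equation (7) gives $(2-3k)\nu>6$, so $\lambda>2$. If $k\le1/6$, then $Z_1>1/2$ and $Z_0>-1$, which contradicts $Z=0$. Thus $k>1/6$ and $\lambda>3$. Equation (A2) then gives $dZ/dx<2-73/36<0$.

It remains to treat $1/2<x\le1$ with $dZ/dx\ge0$. Equation (A2) immediately gives $x>2/3+k$. Without its last term, the right side of Eq. (A2) increases with $x$. At $x=1$ it equals $(2-k+k^2)/z-2k(3+k)$, which is negative for $k\ge1/5$. Hence

$$
k<\frac15,\qquad \lambda=-\frac{Z_0}{Z_1}\le\frac{k(3+k)}{1-2k-k^2}<\frac87 .
$$

It follows that $G>3-2/7>\sigma$, so $\gamma>1$. Also, $R\ge0$ gives $\gamma\le\sigma\le2+3k$. By Eq. (15), $\dot k>0$, $\dot x\ge0$, and $\dot\lambda<0$.

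Move inward and simultaneously raise the spin so that $\lambda$ stays fixed. Both $k$ and $x$ then increase. Regarding $Z$ as a function of $(k,x,\lambda)$, and using $2/3<x\le1$, I find

$$
\begin{aligned}
\partial_xZ&=-2k\lambda[3-(1-k)x]-6s-6k-2k^2x<0,\\
\partial_kZ&=\lambda[3-6x+(1-2k)x^2]+3(1-2x)-2kx^2<0 .
\end{aligned}
$$

If $R=0$, then $\partial_xR=6k\sigma\lambda+2Gs>0$ and $\partial_kR=P(6xG/\sigma-\partial_kG)$. The inequality $x>2/3+k$ implies $x/\sigma>1/3$. Therefore

$$
\frac{\partial_kR}{P}>2G-\partial_kG=3-12k+18k^2+\lambda(3-24k+18k^2)>\frac{33}{25}-\frac87\cdot\frac{27}{25}>0 .
$$

This direction has all the required properties, which proves (e).
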